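\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The ILW hierarchy beyond finitely many solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all locally uniform limits of multisoliton solutions of the
intermediate long wave (ILW) hierarchy with bounded soliton speeds. They are
global solutions of the whole hierarchy, with a sharp amplitude bound and a
sharp strip of analyticity. Their $\tau$-functions are exactly the Gaussian
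averages of the $\tau$-functions of the generalized reflectionless KdV
potentials. This gives a homeomorphism between the two classes of solutions
which carries orbits onto orbits, and a parametrization of the ILW limits by
measures on the line.
\end{abstract}

\section{Introduction}

In Sato theory \cite{Sato} a solution of a soliton hierarchy is encoded in a
$\tau$-function, and the $N$-soliton solutions are the basic examples. One
may ask what they generate as $N\to\infty$. For the Korteweg--de Vries (KdV)
equation the answer is known. Lundina \cite{Lun} proved that multisolitons with
bounded speeds form a precompact family, Marchenko \cite{Mar} parametrized its
closure by measures, and Kotani \cite{Kot} constructed the KdV flows on the
closure by Sato's method. This closure is infinite dimensional and contains
non-decaying functions, such as finite-gap potentials.

We study the same question for the ILW equation \cite{Jos,KKD}, which governs
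internal waves in a fluid layer of depth $\delta$:
\begin{equation}\label{ilw}
u_t+\frac1\delta u_x+2uu_x+T(u_{xx})=0,\qquad
Tu=\frac1{2\delta}\,P\!\!\int_{-\infty}^{\infty}
\coth\frac{\pi(y-x)}{2\delta}\,u(y)\,dy .
\end{equation}
Tutiya and Satsuma \cite{TS} obtained the ILW hierarchy and its real
$N$-soliton solutions by reducing the first modified KP hierarchy. To reach
the nonlocal equations, they assumed that $\tau_x/\tau$ is analytic in the
strip $|\im x|<\delta$.

Later work includes a Lax description of all the flows \cite{BR}, solutions of
genus two \cite{Tut}, a priori bounds \cite{HKV}, the direct scattering
transform \cite{PW}, and well-posedness for a class of quasi-periodic data
\cite{QP}. Mitchell \cite{Mit} let $N\to\infty$ for particular soliton ensembles
in the small dispersion limit. Pan and Tian \cite{PT} described the closure of
the multisolitons of the Benjamin--Ono equation, which is the case
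$\delta=\infty$. We know of no such description at finite depth.

In this paper we give one. Fix $0<\kappa<\pi/\delta$, and take all
multisolitons with wave numbers at most $\kappa$, with no restriction on their
number or positions. We prove that their closure is compact and carries all
flows of the hierarchy. On the closure, $\tau$ has no zero in
$|\im x|<\pi/\kappa$, so the assumption of \cite{TS} holds, and
$0\le u\le\kappa\tan(\kappa\delta/2)$. Our main result is the pair of mutually
inverse formulas
\[
\tau_{\rm ILW}(f)=\mathbb E\,\tau_{\rm KdV}(f+Z),\qquad
\tau_{\rm KdV}(f)=\mathbb E\,\tau_{\rm ILW}(f+iZ),
\]
where $f$ collects the time variables and $Z$ is an explicit real Gaussian
process. They identify the closure with the Marchenko--Lundina class.

These formulas have a formal antecedent. The generating series of linear Hodge
integrals yields a solution of the ILW hierarchy \cite{Bur}. It is obtained
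from a KdV $\tau$-function by exponentiating a second order operator, which
corresponds to a change of spectral parameter \cite{Kaz,Ale}. Those are
statements about formal series. To work with actual solutions we need estimates
independent of $N$ and a positivity property of the operator. We also use the
interpretation of soliton $\tau$-functions as partition functions of a Coulomb
gas \cite{LS}, and the Hubbard--Stratonovich identity.

In section 2, we put the ILW and KdV solitons in a common form. In section 3,
we prove the uniform estimates and construct the limit solutions. In section 4,
we establish the Gaussian transformation and the classification. In section 5,
we extend the estimates to the higher reductions of \cite{TS}.

\section{The soliton solutions and their generating identity}

If $u$ solves \eqref{ilw} with $\delta=1/2$, then $\alpha u(\alpha x,\alpha^2t)$
solves it with $\delta=1/(2\alpha)$. We therefore take $\delta=1/2$ and fix
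$0<\kappa<2\pi$. The equation becomes
\begin{equation}\label{ilw2}
u_t=\partial_x(Mu-2u-u^2),\qquad
Mg(x)=2g(x)+\pi\,P\!\!\int_{-\infty}^\infty
\frac{g(x)-g(x+y)}{\sinh^2\pi y}\,dy .
\end{equation}
Here $M$ is $-\partial_xT$, written so that it acts on bounded smooth
functions. Its symbol is $p\coth(p/2)$.

Define the odd function $\nu(k)=k+\cdots$ on $(-2\pi,2\pi)$ by
\[
\nu(k)^2=8\Bigl(1-\frac k2\cot\frac k2+\log\frac{k/2}{\sin(k/2)}\Bigr)
=k^2+\frac{k^4}{72}+\cdots .
\]
The coefficients of this series are positive, so $\nu$ is analytic and
$\nu'\ge1$. We use two arcs, one for each hierarchy:
\begin{equation}\label{arcs}
w_{\rm I}(k)=\frac k2\cot\frac k2-1+\frac{ik}2
=\frac{k/2}{\sin(k/2)}\,e^{ik/2}-1,\qquad
w_{\rm K}(k)=\frac{i\nu(k)}2 .
\end{equation}
We omit the subscripts I and K in statements which hold for both. Note that
$w(-k)=\overline{w(k)}$. Put
\[
\mu_n(k)=2\im w(k)^n,\qquad
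a(k,k')=\Bigl|\frac{w(k)-w(k')}{w(k)-w(-k')}\Bigr|^2,\qquad
b=\max_{[0,\kappa]}|w| .
\]
Thus $\mu_1$ is $k$ or $\nu$, and $\mu_1'\ge1$ in both cases.

Let $\cE$ be the space of real $f\in C^1[0,\kappa]$ with $f(0)=0$, with norm
$\|f\|=\max|f'|$, and let $\cE_\C$ be its complexification. For $N\ge0$,
$0<k_1<\dots<k_N\le\kappa$ and $c_j>0$, the soliton $\tau$-function is
\begin{equation}\label{tau}
\tau(f)=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}c_je^{f(k_j)}
\prod_{j,l\in J,\ j<l}a(k_j,k_l),\qquad f\in\cE_\C .
\end{equation}
The usual times enter through $f=f_t=\sum_nt_n\mu_n$, a finite sum with
$t_1=x$. We write $\partial_n$ for the derivative in the direction $\mu_n$, and
$\partial=\partial_1$.

For $w_{\rm K}$, the function $q=-2\partial^2\log\tau$ is the KdV multisoliton
whose Schr\"odinger operator has the eigenvalues $-\nu(k_j)^2/4$. For
$w_{\rm I}$, $\tau(f_t)$ is the reduced $N$-soliton solution of \cite{TS}, in
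whose notation $w=il(p)$. The ILW field is
\begin{equation}\label{u}
u=\partial V,\qquad
V(f)=-i\bigl[\log\tau(f+ik/2)-\log\tau(f-ik/2)\bigr].
\end{equation}
We have chosen the sign of $u$ so that \eqref{ilw2} holds with $t=t_2$. For
$N=1$, $u$ is a translate of $k_1\sin(k_1/2)/(\cosh k_1x+\cos(k_1/2))$.

The restrictions $c_j>0$ and $0<k_j<2\pi$ are forced by the analyticity
assumption of \cite{TS}. Indeed, let the $c_j$ be real and nonzero and the
$|k_j|$ distinct. Taking out the $j$th exponential as a factor reverses the
sign of $k_j$, so we may assume $k_j>0$. By polynomial interpolation, the times
can send all exponentials but one to zero. By Hurwitz's theorem,
$1+c_je^{k_jx}$ then has no zero in $|\im x|<1/2$. This gives the restrictions,
since $w_{\rm I}$ has a pole at $2\pi$.

The space $\cE$ is the completion of the times of either hierarchy.

\begin{lemma}\label{dense}
The functions $f_t$ are dense in $\cE$.
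\end{lemma}
\begin{proof}
Odd real polynomials $p$ are dense in $\cE$. The map $w$ is injective on
$[-\kappa,\kappa]$ with $w'\ne0$, so it is biholomorphic near this segment. By
Runge's theorem there are polynomials $P_m$ with $P_m(w(k))\to p(k)$ in
$C^1[-\kappa,\kappa]$. The odd part of $P_m(w(k))$ is a complex linear
combination of the $\mu_n$. Its real part tends to $p$.
\end{proof}

Write $w_j=w(k_j)$ and $y_j=\mu_1(k_j)$, and introduce the matrices
\[
C_{jl}=\frac i{w_j-\bar w_l}=\int_0^\infty e^{i(w_j-\bar w_l)s}ds,\qquad
D=\operatorname{diag}\Bigl(\frac{e^{-f(k_j)}}{c_jy_j}\Bigr),\qquad X=C+D .
\]
The matrix $C$ is positive definite, and Cauchy's determinant formula gives
$\tau=\det X/\det D$.

Let $\tau_\omega$ be $\tau$ with each $c_j$ multiplied by
$(\omega-w_j)/(\omega-\bar w_j)$. For $|\omega|>b$ we have
$\tau_\omega(f)=\tau(f+L_\omega)$, where
\[
L_\omega=-i\sum_{n\ge1}\frac{\mu_n}{n\omega^n}\in\cE_\C .
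\]
In the ILW case \eqref{arcs} shows that this also holds for $\omega=-1$, with
$L_{-1}=ik$. This is the reduction of \cite{TS}: the discrete step is the shift
$x\to x+i$. We put $\Delta_\omega F(f)=F(f+L_\omega)-F(f)$.

The next lemma contains the differential Fay identity \cite{Dic} and a residue
formula of the kind used in \cite{DKMM}. We prove them in our notation.

\begin{lemma}
Let $\tau(f)\neq0$, $\psi(\omega)=\tau_\omega(f)/\tau(f)$ and
$\phi=X^{-1}\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$. Then
\begin{equation}\label{square}
|\psi(\omega)|^2=1-2\sum_j|\phi_j|^2\,\im\frac{D_j}{\omega-w_j}
\qquad(\omega\in\R).
\end{equation}
Wherever its four values involved are finite, $F=\log\tau$ satisfies
\begin{equation}\label{fay}
(\omega-\omega')\bigl(e^{\Delta_\omega\Delta_{\omega'}F}-1\bigr)
=i\partial\,(\Delta_\omega F-\Delta_{\omega'}F).
\end{equation}
\end{lemma}
\begin{proof}
With $W=\operatorname{diag}(w_j)$ we have
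$(\omega-W)C=C(\omega-W^*)-i\mathbf 1\mathbf 1^T$. The formula for the
determinant of a rank one perturbation gives
\[
\psi=\frac{\det\bigl(D+(\omega-W^*)^{-1}(\omega-W)C\bigr)}{\det X}
=1-i\sum_j\frac{\phi_j}{\omega-\bar w_j}.
\]
The equation $X\phi=\mathbf 1$ says that $\psi(w_j)=D_j\phi_j$. Hence
$\psi(\omega)\overline{\psi(\bar\omega)}$ has residue $iD_j|\phi_j|^2$ at $w_j$
and the conjugate residue at $\bar w_j$. It tends to $1$ at infinity, which
proves \eqref{square}.

Consider rational functions $h$ with at most simple poles at the $\bar w_j$, no
other finite poles, and $h(w_j)=iD_j\operatorname{Res}_{\bar w_j}h$ for all
$j$. Since $X$ is invertible, such an $h$ equals $h(\infty)\psi$ if it is
bounded at infinity. Because $\partial D_j=-y_jD_j$ and $w_j-iy_j=\bar w_j$,
the function $\omega\psi+i\partial\psi$ satisfies these conditions. So does
$(\omega-\omega')\tilde\psi$, where $\tilde\psi$ is formed from
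$\tau_{\omega'}$ in place of $\tau$. Using
$\psi=1-i\,\partial F/\omega+O(\omega^{-2})$ and the same expansion of
$\tilde\psi$, we obtain
\[
(\omega-\omega')(\tilde\psi-\psi)-i\partial\psi
=-i(\partial\Delta_{\omega'}F)\,\psi .
\]
Division by $\psi$ gives \eqref{fay}.
\end{proof}

\section{Uniform estimates and limit solutions}

For $f\in\cE_\C$ put $2\alpha(f)=\max\im f-\min\im f$, and let $\Omega$ be the
convex open set $\{\alpha<\pi/2\}$. The following bound does not depend on $N$,
$k_j$ or $c_j$.

\begin{lemma}\label{hess}
The function \eqref{tau} has no zero in $\Omega$. For $f\in\Omega$ and
$g,h\in\cE$,
\begin{equation}\label{hessb}
\bigl|(\log\tau)''(f)[g,h]\bigr|\le\frac{b^2\|g\|\,\|h\|}{\cos^2\alpha(f)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $\beta$ be the midpoint of the range of $\im f$, and let the subscript $0$
refer to the point $\re f$. The range contains $0$, so $|\beta|\le\alpha$ and
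$|\beta-\im f|\le\alpha$. Taking Hermitian parts, we get
\[
\re(e^{i\beta}X)\ge X_0\cos\alpha,\qquad
\re\bigl(e^{-i\beta}(C^{-1}+D^{-1})\bigr)\ge(C^{-1}+D_0^{-1})\cos\alpha .
\]
Thus $X$ is invertible and $\tau(f)\ne0$. Moreover, with
$Y=(C^{-1}+D^{-1})^{-1}=DX^{-1}C$,
\[
X^{-1}=X_0^{-1/2}A_1X_0^{-1/2},\qquad Y=Y_0^{1/2}A_2Y_0^{1/2},\qquad
\|A_1\|,\|A_2\|\le1/\cos\alpha .
\]
Identify $g$ with $\operatorname{diag}(g_j)$, $g_j=g(k_j)$, and put
$B_g=Y_0^{1/2}gX_0^{-1/2}$. Differentiating $\log\det X$ twice, we find
\begin{align*}
(\log\tau)''(f)[g,h]&=\tr(ghDX^{-1})-\tr(gDX^{-1}hDX^{-1})\\
&=\tr(gYhX^{-1})=\tr(B_g^*A_2B_hA_1).
\end{align*}
This is at most $\sqrt{v(g)v(h)}/\cos^2\alpha$ in modulus, where
$v(g)=\tr B_g^*B_g=(\log\tau)''(\re f)[g,g]$.

It remains to show that $v(g)\le b^2\|g\|^2$, and we may take $f$ real. The
matrix $G=D^{1/2}X^{-1}D^{1/2}$ satisfies $0\le G\le1$, and
\[
v(g)=\tr(g^2G)-\tr(gGgG)
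=\sum_jg_j^2\,(G-G^2)_{jj}+\frac12\sum_{j,l}|G_{jl}|^2(g_j-g_l)^2 .
\]
Since $\mu_1'\ge1$, we have $|g_j|\le\|g\|y_j$ and
$|g_j-g_l|\le\|g\|\,|y_j-y_l|$. Hence $v(g)\le\|g\|^2v(\mu_1)$.

For real $f$, \eqref{square} reads
\[
|\psi(\omega)|^2=1-\sum_j\frac{n_j}{|\omega-w_j|^2},\qquad
n_j=y_jD_j|\phi_j|^2\ge0 .
\]
For large real $\omega$, $L_\omega$ is purely imaginary, so
\[
|\psi|^2=\frac{\tau(f+L_\omega)\tau(f-L_\omega)}{\tau(f)^2}
=1-\frac{v(\mu_1)}{\omega^2}+O(\omega^{-3}).
\]
Thus $v(\mu_1)=\sum n_j$. Finally $|\psi(0)|^2\ge0$ gives $\sum n_j\le b^2$.
\end{proof}

On the lower edge of the strip, the same residue formula gives the exact
amplitude bound.

\begin{lemma}\label{amp}
Every ILW multisoliton satisfies $0\le u\le\kappa\tan(\kappa/4)$ on $\cE$.
\end{lemma}
\begin{proof}
Apply \eqref{square} at $f-ik/2\in\Omega$, with $f$ real. By \eqref{arcs},
$D_j=d_j(1+w_j)$ there, with $d_j>0$. Since
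$(1+w_j)/(\omega-w_j)=(1+\omega)/(\omega-w_j)-1$, we get
\begin{equation}\label{edge}
0\le|\psi(\omega)|^2=1-(1+\omega)\sum_j\frac{m_j}{|\omega-w_j|^2},\qquad
m_j=k_jd_j|\phi_j|^2\ge0 .
\end{equation}
The expansion of $\psi$ at infinity gives $|\psi|^2=1-u/\omega+O(\omega^{-2})$.
Hence $u=\sum m_j\ge0$.

Now choose $1+\omega=r=(\kappa/2)/\sin(\kappa/2)>1$. Then
$|\omega-w(k)|^2=(r-\frac k2\cot\frac k2)^2+k^2/4$ increases with $k$. Its
value at $\kappa$ is $r^2|1-e^{i\kappa/2}|^2=r\kappa\tan(\kappa/4)$. The upper
bound follows from \eqref{edge}.
\end{proof}

We can now let $N\to\infty$. Multiplying $\tau$ by $e^{\ell+c}$, with
$\ell\in\cE^*$ and $c\in\R$, changes neither $u$, $q$ nor \eqref{fay}. We call
$e^{\ell+c}$ a gauge factor, and we call
\[
F(f)=\log\tau(f)-\log\tau(0)-(\log\tau)'(0)f
\]
the normalized logarithm of $\tau$. For solitons these functions are convex. By
lemma \ref{hess} they are uniformly bounded and equicontinuous on bounded
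subsets of the separable space $\cE$. Their closure $\cS$ under pointwise
convergence on $\cE$ is therefore compact and metrizable. We define the class
of limit $\tau$-functions by
\[
\cT=\{e^{F+\ell+c}:\ F\in\cS,\ \ell\in\cE^*,\ c\in\R\}.
\]

For solitons, $F$ is locally uniformly bounded on $\Omega$ by \eqref{hessb}.
Since the coefficients in \eqref{tau} are positive, we also have
\begin{equation}\label{entire}
|e^{F(f)}|\le e^{F(\re f)}\le e^{b^2\|\re f\|^2/2}\qquad(f\in\cE_\C),
\end{equation}
where $e^F$ means the normalized $\tau$-function. We apply Vitali's theorem on
the complex lines $\re f+z\im f$. It shows that every $F\in\cS$ extends
holomorphically to $\Omega$, that $e^F$ extends to $\cE_\C$, and that
\eqref{hessb} and \eqref{entire} persist. In the same way, convergence in $\cS$
implies convergence of these extensions and of their directional derivatives,
uniformly on compact sets. Hence \eqref{fay}, lemma \ref{amp} and the bilinear
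identity of \cite{TS} pass to the limit.

The flows
\[
(S_gF)(f)=F(f+g)-F(g)-F'(g)f\qquad(g\in\cE)
\]
act on solitons by $c_j\to c_je^{g(k_j)}$. So they form a continuous action of
the group $\cE$ on $\cS$, and $\cT$ is invariant under translations.

The profile of $F$ is the function $u$, or $q$, at $f=x\mu_1$, $x\in\R$. Let
$\cU$ and $\cM$ be the closures of the ILW and KdV soliton profiles under
locally uniform convergence.

\begin{thm}\label{flow}
{\rm(a)} The profile maps $\cS_{\rm I}\to\cU$ and $\cS_{\rm K}\to\cM$ are
homeomorphisms. In particular $\cU$ is compact, and the soliton flows extend
uniquely to continuous commuting flows on $\cU$.

{\rm(b)} For each initial profile in $\cU$, the function $u(f_t)$ is real
analytic for all real $t$ and solves the ILW hierarchy
\begin{equation}\label{hier}
u_{t_n}=\partial_xQ_n[u],\qquad Q_1=u,\quad Q_2=Mu-2u-u^2,\quad\dots .
\end{equation}
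Here the $Q_n$ are universal expressions, built from $u$ by linear
combinations, products, $\partial_x$ and $M$.

{\rm(c)} For all real $t_2,t_3,\dots$, the $\tau$-function has no zero in
$|\im x|<\pi/\kappa$. The solution satisfies $0\le u\le\kappa\tan(\kappa/4)$
for real $x$. It is holomorphic in $|\im x|<\pi/\kappa-1/2$, where
$|u|\le b^2/\cos^2\bigl(\kappa(2|\im x|+1)/4\bigr)$. Both strips and the bound
for real $x$ are sharp.
\end{thm}
\begin{proof}
Part (c) follows from lemmas \ref{hess} and \ref{amp} and from
$u(f)=\int_{-1/2}^{1/2}F''(f+iyk)[k,k]\,dy$. The single soliton with
$k_1=\kappa$ shows sharpness.

For (b), let $H$ be holomorphic with bounded derivative in a strip wider than
$|\im z|\le1/2$, and put $H^\pm(x)=H(x\pm i/2)$. Then
\begin{equation}\label{HM}
\partial_x(H^++H^-)=-iM(H^+-H^-).
\end{equation}
Indeed, this is immediate for $e^{ipz}$. It follows for
$H(z)e^{-\varepsilon z^2}$ by Fourier transformation, and for $H$ by dominated
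convergence as $\varepsilon\to0$.

By \eqref{hessb} we may take $H(z)=\Delta_\omega F(f+zk)$, with $f$ real and
$|\omega|$ large. Put $\chi=H^+-H^-=i\Delta_\omega V$. Identity \eqref{fay} at
$f-ik/2$ with $\omega'=-1$ reads $(1+\omega)(e^\chi-1)=u+i\partial H^-$. By
\eqref{HM} this becomes
\begin{equation}\label{ric}
(1+\omega)(e^\chi-1)=u+\tfrac12(M-i\partial)\chi ,
\end{equation}
the equation which generates the conserved densities of ILW (cf.\ \cite{SAK}).
It determines the coefficients of $\chi=\sum_{n\ge1}\chi_n\omega^{-n}$
recursively, as expressions of the stated kind:
\[
\chi_1=u,\qquad \chi_2=\tfrac12(Mu-2u-u^2-iu_x),\qquad\dots .
\]
On the other hand, Taylor's formula for $i\Delta_\omega V$ shows that
$\chi_n-\partial_nV/n$ is a linear combination of derivatives of $V$ of order
at least two in $t_1,\dots,t_{n-1}$. For example,
$\chi_2=(\partial_2V-iu_x)/2$. By induction on $n$ we obtain
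$\partial_nV=Q_n[u]$, and hence \eqref{hier}. All derivatives of $u$ are
bounded, by \eqref{hessb} and Cauchy's estimates, so the time derivatives
commute with $M$ in this induction.

For (a), the profile maps are continuous, and they are onto by compactness. We
must prove injectivity. Let $F$ and $\tilde F$ have the same profile, and put
$A=F-\tilde F$. We first show that
\begin{equation}\label{dA}
\partial\partial_nA(f_t)=0\qquad\text{for all $n$ and $t$}.
\end{equation}
In the ILW case, \eqref{hier} determines the Taylor series of $u$ in $t$ from
the profile. By analyticity $u=\tilde u$ for all $t$, and so
$\partial_nV=\partial_n\tilde V$. This says that
$z\mapsto\partial_nA(f_t+zk)$ has period $i$. Its derivative extends to a
bounded entire function. It is therefore a constant, which vanishes by
periodicity. This gives \eqref{dA}.

In the KdV case, the functions $\partial\partial_nF$ are universal differential
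polynomials in $q$. For solitons this is the classical KdV hierarchy
\cite{Dic}, and it passes to the limit. Again the profile determines $q$ for
all $t$, and \eqref{dA} follows.

By \eqref{dA} and lemma \ref{dense}, $\partial A$ is constant on $\cE$, hence on
$\Omega$. Then \eqref{fay} gives $\Delta_\omega\Delta_{\omega'}A=0$ on $\cE$
for large $\omega,\omega'$. The coefficient of $\omega^{-m}\omega'^{-n}$ is
$-\partial_m\partial_nA/(mn)$ plus derivatives of the functions
$\partial_j\partial_lA$ with $j+l<m+n$. By induction all
$\partial_m\partial_nA$ vanish, so $A''=0$ by lemma \ref{dense}. The
normalization gives $A=0$.
\end{proof}

\section{The Gaussian transformation and the classification}

We compare the phase shifts of the two hierarchies by means of the kernel
\[
R(k,k')=\log\frac{a_{\rm I}(k,k')}{a_{\rm K}(k,k')} .
\]

\begin{lemma}\label{psd}
The kernel $R$ extends smoothly to $[0,\kappa]^2$ and is positive semidefinite.
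It has an expansion $R(k,k')=\sum_mr_m(k)r_m(k')$ with $r_m\in\cE$ and
$\sum_m\|r_m\|_{H^2(0,\kappa)}^2<\infty$.
\end{lemma}
\begin{proof}
The divided differences of $w_{\rm I}$ and of $\nu$ do not vanish on
$[-\kappa,\kappa]^2$. Hence
\[
E(k,k')=\log\Bigl|\frac{w_{\rm I}(k)-w_{\rm I}(k')}{\nu(k)-\nu(k')}\Bigr|
\]
is smooth there. So $R(k,k')=2E(k,k')-2E(k,-k')$ is smooth, and $R(k,0)=0$.

Consider $\lambda(w)=w-\log(1+w)$ on the upper half-plane. Its derivative
$1-1/(1+w)$ has positive imaginary part. Integration along segments shows that
$\lambda$ is a conformal map onto a domain $\Lambda$. The value $\lambda(w)$ is
real only if $\im w=\arg(1+w)$, that is, if $w=w_{\rm I}(k)$ with $0<k<2\pi$.
In that case $\lambda=-\nu(k)^2/8<0$. Thus
\[
\Lambda\subset\Lambda_0=\C\setminus[0,\infty).
\]
Let $\mathcal G_\Lambda$ and $\mathcal G_{\Lambda_0}$ be the Green functions,
with singularity $-\log|\lambda-\lambda'|$. By conformal invariance, at the
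points $-\nu(k)^2/8$ and $-\nu(k')^2/8$ we have
\[
a_{\rm I}=e^{-2\mathcal G_\Lambda},\qquad
a_{\rm K}=e^{-2\mathcal G_{\Lambda_0}},\qquad
R=2(\mathcal G_{\Lambda_0}-\mathcal G_\Lambda).
\]
For real $\varrho\in C_c^\infty(\Lambda)$, Dirichlet's principle gives
\[
\iint\mathcal G_\Lambda\,\varrho\,\varrho
=\sup_{h\in C_c^\infty(\Lambda)}
\Bigl(2\int\varrho h-\frac1{2\pi}\int|\nabla h|^2\Bigr)
\le\iint\mathcal G_{\Lambda_0}\,\varrho\,\varrho .
\]
The difference of the Green functions is continuous on $\Lambda\times\Lambda$.
Letting $\varrho$ tend to a finite combination of point masses, we see that $R$
is positive semidefinite.

Let $(r_m)$ be an orthonormal basis of the reproducing kernel Hilbert space of
$R$. Since $R$ is smooth, so are the $r_m$, and
$\sum_mr_m^{(j)}(k)^2=\partial_k^j\partial_{k'}^jR(k,k')|_{k'=k}$. This gives
$r_m(0)=0$. Integration for $j=0,1,2$ gives the summability.
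\end{proof}

Let $\gamma_m$ be independent standard Gaussian variables, with expectation
$\mathbb E$. By lemma \ref{psd},
\[
Z=\sum_m\gamma_mr_m
\]
converges almost surely in $H^2$, hence in $\cE$. It is the centred Gaussian
process with covariance $R$. For $\ell\in\cE^*$ we put
$R\ell=\sum_m\ell(r_m)r_m\in\cE$. We can now state the main result.

\begin{thm}\label{main}
{\rm(a)} The formulas
\begin{equation}\label{gauss}
\tau^\flat(f)=\mathbb E\,\tau(f+iZ),\qquad
\tau(f)=\mathbb E\,\tau^\flat(f+Z)\qquad(f\in\cE_\C)
\end{equation}
converge absolutely and define mutually inverse bijections between
$\tau\in\cT_{\rm I}$ and $\tau^\flat\in\cT_{\rm K}$. They commute with all
translations $f\to f+g$, $g\in\cE$.

{\rm(b)} For $F\in\cS_{\rm I}$, let $\Phi(F)$ be the normalized logarithm of
$(e^F)^\flat$. Then $\Phi$ is a homeomorphism of $\cS_{\rm I}$ onto
$\cS_{\rm K}$, and hence of $\cU$ onto $\cM$. It maps the $N$-solitons with
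given $k_1,\dots,k_N$ onto the KdV $N$-solitons with eigenvalues
$-\nu(k_j)^2/4$. It maps each $\cE$-orbit onto an $\cE$-orbit, and
\begin{equation}\label{orbit}
\Phi(S_gF)=S_{g+RF'(g)}\,\Phi(F).
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: the inversion formula.} For a soliton $\tau$-function, choose the
subset $J$ at random, with probability proportional to its term in $\tau(0)$.
We write $\mathbf E$ for this expectation. Let $\xi(f)$ be
$\sum_{j\in J}f(k_j)$ minus its mean. Then $e^{F(f)}=\mathbf Ee^{\xi(f)}$, and
$\mathbf E\,\xi(f)^2\le b^2\|f\|^2$ for $f\in\cE$.

Along a sequence converging in $\cS$, the finite dimensional laws of $\xi$
converge by L\'evy's theorem. The exponential moments converge too, by
\eqref{entire}. We apply Kolmogorov's extension theorem and then add $\ell$ to
$\xi$ to account for the gauge factor. Thus every $\tau\in\cT_{\rm I}$ has the
form
\[
\tau(f)=\tau(0)\,\mathbf Ee^{\xi(f)}\qquad(f\in\cE_\C),
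\]
where $\xi$ is a bounded linear map from $\cE$ to the real square integrable
random variables, extended complex linearly. We take $\xi$ independent of the
$\gamma_m$. The sum $\Theta=\sum_m\xi(r_m)^2$ is almost surely finite, by lemma
\ref{psd}.

Since $|\tau(f+ig)|\le\tau(\re f)$ for $g\in\cE$, the first integral in
\eqref{gauss} converges absolutely. We compute it for the partial sums of $Z$
and use dominated convergence to get
\begin{equation}\label{tilt}
\tau^\flat(f)=\tau(0)\,\mathbf Ee^{\xi(f)-\Theta/2}.
\end{equation}
In particular $\tau^\flat$ is holomorphic, and it is positive on $\cE$.

For almost every $(\gamma_m)$, continuity of $\xi$ gives
$\xi(Z)=\sum\gamma_m\xi(r_m)$ almost surely. Given $\xi$, this sum is a centred
Gaussian variable of variance $\Theta$. Tonelli's theorem therefore yields, for
real $f$,
\[
\mathbb E\,\tau^\flat(f+Z)
=\tau(0)\,\mathbf E\bigl[e^{\xi(f)-\Theta/2}e^{\Theta/2}\bigr]=\tau(f).
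\]
The case of complex $f$ follows by Fubini's theorem. So $\flat$ is injective,
and it clearly commutes with translations. Replacing $\xi$ by $\xi+\ell$ in
\eqref{tilt}, we also get the gauge rule
\begin{equation}\label{gauge}
(e^\ell\tau)^\flat(f)=e^{\ell(f)-\ell(R\ell)/2}\,\tau^\flat(f-R\ell).
\end{equation}

\emph{Step 2: solitons.} The transformation multiplies the term $J$ of
\eqref{tau} by $\exp\bigl(-\frac12\sum_{j,l\in J}R(k_j,k_l)\bigr)$. This replaces
$a_{\rm I}$ by $a_{\rm K}$ and $c_j$ by $c_je^{-R(k_j,k_j)/2}$. The normalized
function is $e^F=e^{-\ell}\tau/\tau(0)$, where $\ell(f)=\sum p_jf(k_j)$ and
$p_j\in[0,1]$ is the probability that $j\in J$. By \eqref{gauge}, $\Phi(F)$ is
the KdV multisoliton with the same $k_j$ and with constants
\begin{equation}\label{consts}
\log\tilde c_j=\log c_j-\tfrac12R(k_j,k_j)+\sum_lR(k_j,k_l)\,p_l .
\end{equation}
The map $(\log c_j)\mapsto(\log\tilde c_j)$ is a bounded continuous perturbation
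of the identity of $\R^N$. It is onto by Brouwer's fixed point theorem.

\emph{Step 3: continuity and surjectivity.} Let $F_n\to F$ in $\cS_{\rm I}$. By
\eqref{entire} and dominated convergence, $(e^{F_n})^\flat\to(e^F)^\flat$
pointwise on $\cE_\C$, with locally uniform bounds. So the directional
derivatives at $0$ converge as well. The limit is positive on $\cE$, and hence
$\Phi(F_n)\to\Phi(F)$ pointwise. By step 2, $\Phi$ is thus a continuous map of
$\cS_{\rm I}$ into $\cS_{\rm K}$ with dense image. It is onto because
$\cS_{\rm I}$ is compact.

By \eqref{gauge}, $\flat$ now maps $\cT_{\rm I}$ into $\cT_{\rm K}$. Also
\begin{equation}\label{gauge2}
\bigl(e^\ell\,\tau(\cdot+R\ell)\bigr)^\flat
=e^{-\ell(R\ell)/2}\,e^\ell\,\tau^\flat ,
\end{equation}
so the image is invariant under gauge factors. It is therefore all of
$\cT_{\rm K}$. This proves (a).

\emph{Step 4: injectivity of $\Phi$.} Let $\Phi(F_1)=\Phi(F_2)$. Then
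$(e^{F_2})^\flat=e^{\ell+c}(e^{F_1})^\flat$ for some $\ell\in\cE^*$ and
$c\in\R$. Put $g=R\ell$. By \eqref{gauge2} and the injectivity of $\flat$,
\[
F_2(f)=F_1(f+g)+\ell(f)+\text{const}.
\]
Since $F_2'(0)=0$, we have $\ell=-F_1'(g)$. Since $F_1$ is convex and
$F_1'(0)=0$, it follows that
\[
\sum_m\ell(r_m)^2=\ell(g)=-F_1'(g)\,g\le0 .
\]
Hence $g=0$, $\ell=0$ and $F_1=F_2$. By compactness $\Phi$ is a homeomorphism.

Finally, two points of $\cS$ lie on one orbit exactly when their
$\tau$-functions differ by a translation and a gauge factor. By \eqref{gauge}
and \eqref{gauge2}, both $\flat$ and its inverse preserve this relation.
Formula \eqref{orbit} is \eqref{gauge} applied to $e^{F(\cdot+g)}$ with
$\ell=-F'(g)$.
\end{proof}

The theorem relates the two hierarchies as a whole. A single ILW time
corresponds to a direction in $\cE$ which is a limit of combinations of KdV
times, and \eqref{orbit} includes a change of time depending on the solution.

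We now use the known description of $\cM$ \cite{Mar,Kot}, \cite[Theorem
4.1]{HMR}. Put $\rho=\nu(\kappa)/2$. Then $\cM$ consists of the potentials $q$
for which $-\partial_x^2+q$ is reflectionless on $(0,\infty)$ and has spectrum
in $[-\rho^2,\infty)$. The two Weyl functions of $q$ combine into one function
$z+\int d\sigma(s)/(s-z)$. The map $q\mapsto\sigma$ is a bijection of $\cM$ onto
the positive measures on $(-\rho,\rho)$ with
\begin{equation}\label{mar}
\int\frac{d\sigma(s)}{\rho^2-s^2}\le1 .
\end{equation}

\begin{cor}
The limits of ILW multisolitons with wave numbers at most $\kappa$ correspond
one-to-one to the measures satisfying \eqref{mar}. Their $\tau$-functions are
exactly the functions
\[
\tau(t)=\mathbb E\,\tau_{\rm K}\Bigl(2\sum_nt_n\im w_{\rm I}^n+Z\Bigr),\qquad
\tau_{\rm K}\in\cT_{\rm K}.
\]
The union of these classes over $0<\kappa<2\pi$ corresponds one-to-one to the
finite positive measures on $\R$ with compact support.
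\end{cor}
\begin{proof}
The first two statements follow from theorems \ref{flow} and \ref{main}.
Formula \eqref{consts} does not involve $\kappa$, so by continuity the maps
$\cU\to\cM$ for different $\kappa$ are compatible. As $\kappa\to2\pi$ we have
$\rho\to\infty$, and every finite measure with compact support satisfies
\eqref{mar} for large $\rho$.
\end{proof}

\section{Reductions along higher times}

In the last section of \cite{TS}, the discrete variable is identified with a
higher time $t_s$, and analyticity in a strip is assumed once more. We treat
the solitons on the arc $w_s=w_{\rm I}^{1/s}$, with the principal root. On this
arc
\[
\mu_s=k,\qquad \frac{1+w_s^s}{1+\bar w_s^s}=e^{ik},
\]
so the discrete step with symbol $1+w^s$ is the shift $t_s\to t_s+i$. For even
$s$ the signs printed in \cite{TS} vary, and we follow the formula for $L(p)^2$
in the example $s=2$ there.

\begin{thm}
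Let $s\ge2$ and $0<\kappa<2\pi$. The functions \eqref{tau} built on $w_s$ have
no zero for $|\im t_s|<\pi/\kappa$, the other times being real. After
normalization, every sequence of them has a subsequence which converges locally
uniformly in any finite set of complex times. The limit has no zero in the same
strip, and it satisfies all Hirota equations common to these solitons.
\end{thm}
\begin{proof}
Since $\re w_{\rm I}$ is concave and $\im w_{\rm I}=k/2$, we have
$\pi/2\le\arg w_{\rm I}\le\arg w_{\rm I}'\le\arg w_{\rm I}'(\kappa)<\pi$ on
$(0,\kappa]$. Hence
\[
\arg w_s'=\arg w_{\rm I}'-(1-1/s)\arg w_{\rm I}
\in[\pi/(2s),\,\arg w_{\rm I}'(\kappa)],
\]
and this angle tends to $\pi/(2s)$ as $k\to0$. The arc is thus a $C^1$ curve in
the parameter $y=2\im w_s$, and $\mu_1'=1$ in this parameter. These are the only
properties of the arc used in lemma \ref{hess} and in the construction of
$\cS$. Since $0\le\mu_s\le\kappa$, we have $f_t\in\Omega$ for
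$|\im t_s|<\pi/\kappa$. Hirota equations are invariant under gauge factors and
pass to locally uniform limits.
\end{proof}

We do not have an analogue of theorem \ref{main} for $s\ge2$.

\end{document}
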